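# Deterministic (1−ε)-Approximation of Matroid Intersection Using Linear Independence-Oracle Queries, and a Faster Deterministic Exact Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matroid intersection asks for a largest set that is independent in two matroids on a common ground set of $n$ elements. Let $r$ be the size of such a set. We give a deterministic $(1-\varepsilon)$-approximation algorithm that uses $O(n/\varepsilon^2)$ independence oracle queries, even when the elements have arbitrary weights. For fixed $\varepsilon$ this is optimal. It improves on the $(2/3-\varepsilon)$-approximation of Terao [WADS 2025], and on the recent bounds $O(n\varepsilon^{-2}\log r)$ of Huang–Kobayashi (unweighted) and $O(n\varepsilon^{-2}\log^2 n)$ of Terao (weighted). With a rank oracle, the algorithm uses $O(\frac n\varepsilon\log\frac2\varepsilon)$ queries. We also solve the unweighted problem exactly and deterministically with $O(nr^{3/4}\log r)$ independence oracle queries. This improves the deterministic $\tilde O(nr^{5/6})$ bound of Blikstad [ICALP 2021] and matches his randomized bound.

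## 1 Introduction

The input of the *matroid intersection problem* is a pair of matroids $\mathcal M_1=(V,\mathcal I_1)$ and $\mathcal M_2=(V,\mathcal I_2)$ with $|V|=n$. The task is to find a largest set in $\mathcal I_1\cap\mathcal I_2$, and we write $r$ for its size. In the *weighted* problem, each element $e$ has a weight $w(e)>0$, and we seek a common independent set of maximum total weight, denoted by $\mathrm{OPT}$. Bipartite matching, arborescences, and spanning tree packing are all special cases.

General matroids are usually accessed through an *independence oracle*, which reports whether a given set is independent. We measure an algorithm by the number of queries it makes.

Polynomial bounds go back to Edmonds [10]. Cunningham [8] gave an exact algorithm with $O(nr^{3/2})$ queries, and Chekuri–Quanrud [7] noted that it yields a $(1-\varepsilon)$-approximation after $O(nr/\varepsilon)$ queries. Nguyễn [14] and Chakrabarty–Lee–Sidford–Singla–Wong [6] used binary search to lower the exact bound to $\tilde O(nr)$, where $\tilde O$ hides polylogarithmic factors. Blikstad–van den Brand–Mukhopadhyay–Nanongkai [4] obtained the first subquadratic exact algorithms. Blikstad [3] improved their bounds to $\tilde O(nr^{3/4})$ with randomization and $\tilde O(nr^{5/6})$ without it. These two bounds have remained the best known; see [11, Table 1]. For approximation, Blikstad–Tu [5] combined an auction with the sparsification of Quanrud [15] and obtained a randomized algorithm with $\tilde O(n/\varepsilon+r/\varepsilon^5)$ queries. Dudeja–Grilnberger [9] gave a reduction from the weighted problem to the unweighted one.

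Deterministic algorithms with a nearly linear number of queries came later. The deterministic algorithm of [5] uses $O(n^2/(r\varepsilon^2))$ queries, which is linear only for $r=\Theta(n)$. Terao [17] achieved the ratio $2/3-\varepsilon$ for all $r$ with $O(n/\varepsilon+r\log r)$ queries, and left the ratio $1-\varepsilon$ open. Huang–Kobayashi [13] recently achieved it with $O(n\varepsilon^{-2}\log r)$ queries. Terao [18] then handled the weighted problem with $O(n\varepsilon^{-2}\log^2 n)$ queries.

Our first result is that a strictly linear number of queries suffices, for every $r$ and all weights.

**Theorem 1.** *For every $\varepsilon\in(0,1)$, a deterministic algorithm finds a common independent set of weight at least $(1-\varepsilon)\mathrm{OPT}$ using $O(n/\varepsilon^2)$ independence oracle queries. In particular, with unit weights it finds one of size at least $(1-\varepsilon)r$.*

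The case $\varepsilon=1/3$ already improves both the ratio and the query bound of [17]. The dependence on $n$ is optimal. Indeed, if $\mathcal M_2$ is free and $\mathcal M_1$ has a single non-loop, any positive approximation ratio requires finding that element, which takes $\Omega(n)$ queries. To our knowledge, no $(1-\varepsilon)$-approximation with $O(n)$ queries for fixed $\varepsilon$ and all $r$ was known, even with randomization and unit weights.

Our algorithm is a variant of the auction of Huang–Kobayashi [13]. In their auction, a binary search over the current solution locates the element displaced by each newcomer. We instead process the newcomers in batches of equal price and weight, and find the displaced elements together at the end of each batch.

A *rank oracle* returns the rank of a given set. In this stronger model, the best known bound is $O(\frac n\varepsilon\log n)$, due to [6] for unit weights and to [13] for general weights. The ratio $2/3-\varepsilon$ is attainable with $O(n/\varepsilon)$ rank queries [17]. Our second result gives a linear bound for the ratio $1-\varepsilon$.

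**Theorem 2.** *For every $\varepsilon\in(0,1)$, a deterministic algorithm finds a common independent set of weight at least $(1-\varepsilon)\mathrm{OPT}$ using $O(\frac n\varepsilon\log\frac2\varepsilon)$ rank oracle queries.*

Our third result concerns exact solutions. Here we improve the best deterministic bound by a polynomial factor.

**Theorem 3.** *For $r\ge2$, a deterministic algorithm finds a largest common independent set using $O(nr^{3/4}\log r)$ independence oracle queries.*

The gap between the two bounds of [3] comes from the search for one augmenting path. The search in [4] uses $\tilde O(n\sqrt r)$ queries with randomization and $\tilde O(nr^{2/3})$ without it. We give a deterministic search with $\tilde O(n\sqrt r)$ queries. Its analysis rests on a fact about load balancing: if machines are deleted one by one, and every displaced job moves to its least loaded remaining machine, then the total number of moves is nearly linear.

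## 2 Preliminaries

### 2.1 Notation

**Set Notation.** We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$. For a function $f$ on $V$, let $f(X)=\sum_{e\in X}f(e)$. Logarithms have base 2 unless another base is shown.

**Rank and Span.** We refer to [16] for the basics of matroids. Let $\operatorname{rank}_i$ be the rank function of $\mathcal M_i$, and let
$$\operatorname{span}_i(X)=\{e\in V:\operatorname{rank}_i(X+e)=\operatorname{rank}_i(X)\}.$$
A *basis* of a set $X$ is a maximal independent subset of $X$.

**Greedy Extension.** To *extend* an independent set *greedily* by a list of other elements is to go through the list and add every element that keeps the set independent. The remaining elements are *rejected*. Standard group testing makes this cheap when rejections are rare.

**Lemma 4.** *For any integer $b\ge2$, a greedy extension by a list of $m$ elements can be computed with $O(1+m/b+z\log b)$ independence queries, where $z$ is the number of rejected elements.*

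*Proof.* Test whether the next $b$ elements, or all remaining ones if there are fewer, can be added together. If so, add them. Otherwise, find the first rejected element by binary search on prefixes, add the elements before it, and continue after it. There are at most $\lceil m/b\rceil$ steps of the first kind and $z$ steps of the second kind. ∎

### 2.2 Exchange Graph and Augmenting Path

This subsection is needed only in Section 6.

For $S\in\mathcal I_1\cap\mathcal I_2$, the *exchange graph* $G(S)$ is a directed graph on $V\cup\{s,t\}$. For $u\in S$ and $v\in V\setminus S$, it has the following edges:

- $(s,v)$ if $S+v\in\mathcal I_1$, and $(v,t)$ if $S+v\in\mathcal I_2$;
- $(u,v)$ if $S-u+v\in\mathcal I_1$, and $(v,u)$ if $S-u+v\in\mathcal I_2$.

Every $(s,t)$-path has even length. To *augment* along such a path is to replace $S$ by its symmetric difference with the set of inner vertices of the path.

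**Lemma 5** ([16, Theorem 41.2] and [8, Corollary 2.2]). *Augmenting along a shortest $(s,t)$-path gives a common independent set of size $|S|+1$. If $|S|<r$, then $G(S)$ has an $(s,t)$-path of length at most $2r/(r-|S|)$.*

The next lemma is due to Cunningham, with corrections by Haselmayr and Price. We use the version in [6].

**Lemma 6** (Monotonicity Lemma [6]). *Let $d$ and $d'$ be the distances in the exchange graph before and after augmenting along a shortest $(s,t)$-path. For every $a\in V$,*
$$d'(s,a)\ge\min\{d(s,a),d(s,t)\}\quad\text{and}\quad d'(a,t)\ge\min\{d(a,t),d(s,t)\}.$$

Adding the two inequalities for a vertex on a new shortest path shows that $d'(s,t)\ge d(s,t)$.

**Lemma 7** (Binary Search Technique [6, 14]). *Let $S$ be independent in a matroid $\mathcal M$, let $v\notin S$, and let $\emptyset\ne X\subseteq S$. Some $u\in X$ makes $S-u+v$ independent if and only if $(S\setminus X)+v$ is independent. Thus one query decides whether such a $u$ exists, and $O(\log(|X|+1))$ queries find it.*

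We denote this procedure by `FindExchange`$(\mathcal M,S,v,X)$.

## 3 Auction Technique

We first describe the algorithm behind Theorems 1 and 2 without reference to an oracle. Its framework of rising prices and repeated scans comes from Huang–Kobayashi [13], who build on Assadi–Liu–Tarjan [1]. Related auctions appear in [5, 18], and price steps proportional to weights appear in [19]. The analysis uses weight splitting [12]. We prove everything we need about our variant.

Let $L=\lceil4/\varepsilon\rceil$, and round every weight down to an integer power of $1+1/L$. Since $(1-3/L)/(1+1/L)\ge1-\varepsilon$, it is enough to achieve the ratio $1-3/L$ for the rounded weights. From now on, $w$ and $\mathrm{OPT}$ refer to these weights.

Each element has a *step* $\delta(e)=w(e)/L$, a *price* $p(e)\in\{2\delta(e),3\delta(e),\dots,L\delta(e)\}$, and a *profit* $q(e)=w(e)-p(e)$. For $X\subseteq V$ and $\theta\ge0$, let
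$$X[\theta]=\{e\in X:p(e)>\theta\}.$$
A set $B\subseteq X$ is a *greedy basis* of $X$ if $B[\theta]$ is a basis of $X[\theta]$ in $\mathcal M_2$ for every $\theta\ge0$. We obtain one by extending $\emptyset$ greedily by the elements of $X$ in non-increasing order of price.

**Algorithm 1: Auction**

```
 1  S ← ∅;  p(e) ← 2δ(e) for all e ∈ V
 2  repeat at most L² times:                            // one round
 3      T ← S;  Q ← {e ∈ V \ S : q(e) > 0}
 4      while Q ≠ ∅:
 5          remove from Q an element e with
            lexicographically largest (q(e), w(e))      // examine e
 6          if T + e ∈ I₁:
 7              if e ∉ span₂(T[p(e) − δ(e)]):
 8                  T ← T + e                           // accept e
 9              else:
10                  p(e) ← p(e) + δ(e)                  // raise e
11                  if q(e) > 0: put e back into Q
12      S ← a greedy basis of T                         // drop T \ S
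13      if no element was accepted in this round: break
14  return the heaviest set S computed in Line 12
```

We always have $T\in\mathcal I_1$, so every $S$ is a common independent set. The price of an element does not change while it belongs to $T$.

Let $F(\theta)=\operatorname{span}_2(T[\theta])$. The set $T$ grows within a round, and replacing $T$ by a greedy basis leaves $F(\theta)$ unchanged. Hence, for each $\theta$, the set $F(\theta)$ never shrinks during the algorithm. Define
$$\Phi=\int_0^\infty\operatorname{rank}_2(F(\theta))\,d\theta .$$
Just after Line 12, we have $\Phi=\int_0^\infty|S[\theta]|\,d\theta=p(S)\le\mathrm{OPT}$.

**Lemma 8.** *Algorithm 1 makes at most $nL$ raises, at most $nL$ acceptances, and at most $2nL^2$ examinations. It runs for at most $\min\{L^2,nL+1\}$ rounds. The accepted elements, counted with multiplicity, have total weight at most $L\cdot\mathrm{OPT}$.*

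*Proof.* An element has fewer than $L$ possible prices, which bounds the raises. Once $e$ is accepted at price $\pi$, it stays in $F(\pi-\delta(e))$ forever, so it is never accepted at that price again. This bounds the acceptances. It also bounds the rounds, since every round but the last has an acceptance. An element is examined at most once per round, plus once per raise.

Suppose that $e$ is accepted. For each $\theta\in[p(e)-\delta(e),p(e))$, the element $e$ lies outside $F(\theta)$ and joins $T[\theta]$. Thus $\Phi$ grows by at least $\delta(e)=w(e)/L$. The last claim follows because $\Phi$ never decreases and ends at most at $\mathrm{OPT}$. ∎

**Lemma 9.** *Just after Line 12 of any round, $(1-2/L)\,\mathrm{OPT}\le w(S)+w(T\setminus S)$.*

*Proof.* Let $S^*$ be an optimal solution. We bound its price and its profit separately.

Every element $e$ belongs to $F(\theta)$ for all $0\le\theta<p(e)-2\delta(e)$. This is vacuous until $e$ is raised, and afterwards it follows from the test that caused the latest raise. Since $S^*\in\mathcal I_2$,
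$$p(S^*)-2\delta(S^*)=\int_0^\infty\bigl|\{e\in S^*:p(e)-2\delta(e)>\theta\}\bigr|\,d\theta\le\Phi=p(S).\tag{1}$$

For the profit, let $H(\theta)=\{e\in V:q(e)>\theta\}$. The following holds after Line 3, and each examination preserves it:

$(\ast)$ Every element outside $Q$ with positive profit lies in $\operatorname{span}_1(T)$.

We claim that, at all times and for all $\theta\ge0$,
$$\operatorname{rank}_1(H(\theta)\cup T)=\operatorname{rank}_1(H(\theta))+|T\setminus H(\theta)|.\tag{2}$$
This says that $T\setminus H(\theta)$ is independent after contracting $H(\theta)$ in $\mathcal M_1$. It holds for $T=\emptyset$ and survives the removal of elements from $T$. A raise can only remove from $H(\theta)$ an element outside $T$, which preserves (2) by submodularity.

Now let $e$ be accepted. If $\theta<q(e)$, then $e\in H(\theta)$ and neither side of (2) changes. If $\theta\ge q(e)$, then $H(\theta)$ was disjoint from $Q$ when $e$ was chosen, so $H(\theta)\subseteq\operatorname{span}_1(T)$ by $(\ast)$. Since $T+e\in\mathcal I_1$, both sides of (2) grow by one. This proves the claim.

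At the end of a round $Q$ is empty, so by $(\ast)$ the left side of (2) equals $|T|$. Hence $\operatorname{rank}_1(H(\theta))=|T\cap H(\theta)|$ for all $\theta\ge0$. Since $S^*\in\mathcal I_1$,
$$q(S^*)=\int_0^\infty|S^*\cap H(\theta)|\,d\theta\le\int_0^\infty|T\cap H(\theta)|\,d\theta=q(T).\tag{3}$$
Adding (1) and (3) gives $(1-2/L)\mathrm{OPT}\le p(S)+q(T)\le w(S)+w(T\setminus S)$. ∎

**Lemma 10.** *Algorithm 1 returns a common independent set of weight at least $(1-3/L)\mathrm{OPT}$.*

*Proof.* If a round accepts nothing, it ends with $S=T$, and Lemma 9 gives the claim. Otherwise, all $L^2$ rounds are run. An element is dropped at most as often as it is accepted, so the values $w(T\setminus S)$ sum to at most $L\cdot\mathrm{OPT}$ by Lemma 8. Some round therefore has $w(T\setminus S)\le\mathrm{OPT}/L$, and we apply Lemma 9 to that round. ∎

## 4 (1−ε)-Approximation Algorithm using Linear Independence-Oracle Queries

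We now implement Algorithm 1 with an independence oracle.

**Theorem 1** (restated). *For every $\varepsilon\in(0,1)$, a deterministic algorithm finds a common independent set of weight at least $(1-\varepsilon)\mathrm{OPT}$ using $O(n/\varepsilon^2)$ independence oracle queries.*

The difficulty is Line 7, because $T$ may be dependent in $\mathcal M_2$. Updating a greedy basis by Lemma 7 after every acceptance would bring back a logarithmic factor. The next lemma avoids this.

**Lemma 11.** *All tests in Line 7 can be carried out with $O(nL^2)$ independence queries in total.*

*Proof.* Within a round, the pairs $(q(e),w(e))$ of the examined elements are lexicographically non-increasing, because a raise lowers the profit. The examinations with a given pair $(q_0,w_0)$ are therefore consecutive. We call them a *batch*. They share the price $p_0=w_0-q_0$ and the threshold $\theta_0=p_0-w_0/L$ used in Line 7. Since $p_0\ge2w_0/L$ and $q_0$ is a positive multiple of $w_0/L$,
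$$\frac{w_0}{L^2}\le\frac{q_0}{L}\le\theta_0<p_0\le w_0.\tag{4}$$

Between batches we maintain a number $\phi$ and a greedy basis $B$ of $T[\phi]$. A round starts with $\phi=\infty$ and $B=\emptyset$. We handle each batch in three steps.

1. Lower $\phi$ to $q_0/L$. Extend $B$ greedily by the elements that thereby enter $T[\phi]$, in non-increasing order of price, using one query for each.
2. Run the examinations of the batch. Let $A$ be the set accepted so far in this batch. Since $\theta_0\ge\phi$, the set $B[\theta_0]\cup A$ is initially a basis of $T[\theta_0]$, and every acceptance preserves this. So Line 7 is the single query "$B[\theta_0]\cup A+e\in\mathcal I_2$?".
3. If $A\ne\emptyset$ at the end of the batch, replace $B$ by a greedy basis of $B\cup A$. To do so, keep $B[p_0]$ and extend it greedily by the other elements of $B\cup A$, in non-increasing order of price. Use Lemma 4 with $b=L^3$.

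Step 3 restores the invariant, because $(B\cup A)[\theta]$ spans $T[\theta]$ for every $\theta\ge\phi$.

Since $\phi$ never increases within a round, Step 1 costs at most $n$ queries per round. Step 2 costs at most one query per examination. By Lemma 8, both totals are $O(nL^2)$.

It remains to bound the cost of Step 3. It is executed at most $nL$ times, since each execution follows an acceptance. The new basis is at least as large as the old one, so an execution rejects at most $|A|$ elements. Hence there are at most $nL$ rejections in total.

Now fix a round and an element $u$. Once $u$ is in $T$, its price stays fixed for the rest of the round. If $u$ is in the list scanned in Step 3, then $q_0/L<p(u)\le p_0$, and (4) gives
$$p(u)\le w_0<L^2p(u).$$
This interval contains $O(L\log L)$ powers of $1+1/L$, and each value of $w_0$ has at most $L$ batches per round. So $u$ appears in $O(L^3)$ lists per round. Over all elements and rounds, the lists have total length $O(nL^5)$. By Lemma 4, Step 3 costs
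$$O\bigl(nL+nL^5/L^3+nL\log L\bigr)=O(nL^2)$$
queries in total. ∎

*Proof of Theorem 1.* Run Algorithm 1. Lemma 10 and the choice of $L$ give the approximation ratio. Line 6 takes one query per examination, and Line 12 takes at most $n$ queries per round. By Lemmas 8 and 11, the total is $O(nL^2)=O(n/\varepsilon^2)$. ∎

## 5 (1−ε)-Approximation Algorithm using Linear Rank-Oracle Queries

A rank oracle lets us skip many examinations with one query.

**Theorem 2** (restated). *For every $\varepsilon\in(0,1)$, a deterministic algorithm finds a common independent set of weight at least $(1-\varepsilon)\mathrm{OPT}$ using $O(\frac n\varepsilon\log\frac2\varepsilon)$ rank oracle queries.*

*Proof.* We again run Algorithm 1 and use the counts in Lemma 8.

For Line 6, let $Y$ consist of the next $L$ elements of $Q$ in the order of Line 5, or all of $Q$ if it is smaller. If $\operatorname{rank}_1(T\cup Y)=|T|$, then all elements of $Y$ fail the test, and we remove them from $Q$. Such a step performs $L$ examinations or ends a round, so it occurs $O(nL)$ times.

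Otherwise, binary search on the prefixes of $Y$ finds the first element that passes the test, with $O(\log L)$ queries. We remove the elements before it from $Q$ and examine it. It is then accepted or raised, so this case occurs at most $2nL$ times.

Line 7 takes two rank queries and is executed at most $2nL$ times. For Line 12, we use Lemma 4 with $b=L$. There are $O(nL)$ calls, their lists have total length at most $nL^2$, and they reject at most $nL$ elements altogether. Thus the whole algorithm uses $O(nL\log L)$ rank queries. ∎

## 6 Exact Algorithm using $O(nr^{3/4}\log r)$ Independence-Oracle Queries

In this section, all weights equal one.

**Theorem 3** (restated). *For $r\ge2$, a deterministic algorithm finds a largest common independent set using $O(nr^{3/4}\log r)$ independence oracle queries.*

We follow the three-stage plan of [3, 4]: compute an approximate solution, augment along short paths, and find the remaining paths one at a time. Our contribution is the last stage.

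### 6.1 Load Balancing under Deletions

Consider a bipartite graph between *jobs* and *machines*. The *load* of a machine is the number of jobs assigned to it. In the *least-loaded process*, the jobs are first assigned one at a time, in any order, each to a neighbor of minimum current load. Machines are then deleted one at a time, in any order. After each deletion, the jobs of the deleted machine are reassigned to the remaining machines by the same rule. A job with no remaining neighbor stays unassigned.

Reassignment under machine deletions was studied, with a randomized rule, by Bhattacharya–Saranurak–Sukprasert [2]. We need the following bound for the deterministic rule above.

**Lemma 12.** *If there are at most $N$ jobs and at most $N$ machines, where $N\ge2$, then the least-loaded process makes $O(N\log^3N)$ assignments in total.*

*Proof.* We may continue the process until every machine is deleted. Number the machines $1,2,\dots$ in order of deletion. An assignment is made at *time* $i$ if exactly $i$ machines have been deleted before it.

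An assignment to machine $v$ at time $i$ has *lifetime* $v-i$. Its *height* is the load of $v$ just after it. Both quantities lie in $\{1,\dots,N\}$. Let $m_v$ be the final load of $v$. Jobs leave $v$ only when it is deleted, so $v$ receives exactly one assignment of each height $j=1,\dots,m_v$. Let $\tau_v(j)$ be the lifetime of that assignment, and put $\tau_v(j)=N$ for $j\le0$. The function $\tau_v$ is non-increasing. We must bound $M=\sum_vm_v$.

Consider two consecutive assignments of one job. Let the first go to $v$ at time $i$, with height $j$ and lifetime $\tau$. The second is made at time $v$; let it go to $v'$, with height $j'$ and lifetime $\tau'$. When the first was made, $v'$ was also available, so its load was already at least $j-1$. Therefore
$$j'\ge j\qquad\text{and}\qquad\tau_{v'}(j-1)\ge v'-i=\tau+\tau'.\tag{5}$$

Let $\alpha=1/(2\log N)$, and call the pair a *jump* if $j'>(1+\alpha)j$. Cutting the sequence of assignments of each job at its jumps divides it into *runs*. By (5), the heights of a job never decrease, so the total number $R$ of runs satisfies
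$$R\le N(1+\log_{1+\alpha}N)=O(N\log^2N).$$
Exactly $M-R$ consecutive pairs are not jumps.

For each machine $v$, let $k_v=\lfloor\alpha m_v\rfloor+1$. If the pair above is not a jump, then $j'-j\le\alpha j\le\alpha m_{v'}$, and so $j'-k_{v'}\le j-1$. By (5),
$$\tau_{v'}(j'-k_{v'})\ge\tau+\tau'\ge2\sqrt{\tau\tau'}.$$
Dividing by $\tau'=\tau_{v'}(j')$ and taking logarithms gives
$$1+\tfrac12(\log\tau-\log\tau')\le\log\tau_{v'}(j'-k_{v'})-\log\tau_{v'}(j').\tag{6}$$

We sum (6) over all pairs that are not jumps. On the left, the logarithms telescope along each run, so the sum is at least $M-R-\frac R2\log N$.

On the right, different pairs have different values of $(v',j')$. Since each $\tau_v$ is non-increasing, the sum is at most
$$\sum_v\sum_{j=1}^{m_v}\bigl(\log\tau_v(j-k_v)-\log\tau_v(j)\bigr).$$
The inner sum telescopes within each residue class of $j$ modulo $k_v$, so it is at most $k_v\log N$. Hence
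$$M-R-\frac R2\log N\le\sum_vk_v\log N\le(\alpha M+N)\log N=\frac M2+N\log N.$$
Thus $M\le R(2+\log N)+2N\log N=O(N\log^3N)$. ∎

### 6.2 Finding Augmenting Paths

Lemma 7 quickly finds edges leaving an element of $V\setminus S$. It gives no such access to the edges leaving an element of $S$. Like [4], we therefore keep a record of out-neighbors for the elements of $S$. We choose these out-neighbors by the least-loaded rule.

**Lemma 13.** *Let $r\ge2$. Given $S\in\mathcal I_1\cap\mathcal I_2$, a deterministic algorithm finds a shortest $(s,t)$-path in $G(S)$, or decides that none exists, using $O(n\sqrt r\log^2r)$ independence queries.*

*Proof.* Let $N=|S|+2$ and $g=\min\{N,\lceil\sqrt N\log^2N\rceil\}$. Then $g=\Theta(\sqrt N\log^2N)$ and $g=O(n)$. Partition $V\setminus S$ into $O(n/g)$ *groups* of size at most $g$.

We perform a breadth-first search from $s$. Alongside it, we run a separate least-loaded process for each group $W$. The jobs are the elements of $S$, and the machines are the elements of $W$. Job $u$ is adjacent to machine $v$ if $(u,v)$ is an edge of $G(S)$. A machine is deleted as soon as the search discovers it. We call Algorithm 2 with $X=S$ at the start, and with the displaced jobs after each deletion in $W$.

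**Algorithm 2: Assign**$(W,X)$

```
1  C ← the machines of W that have not been deleted
2  while X ≠ ∅ and C ≠ ∅:
3      let v be a machine of minimum load in C
4      if FindExchange(M₁, S, v, X) finds a job u:
5          assign u to v;  X ← X − u
6      else:
7          C ← C − v
```

A machine removed from $C$ has no neighbor in $X$. So each job is assigned to a remaining neighbor of minimum load, and any job left in $X$ has no remaining neighbor. Thus Algorithm 2 implements the least-loaded process.

A group has at most $g+1$ calls of Algorithm 2. Each makes at most $g$ unsuccessful calls of `FindExchange`, at one query each. By Lemma 12, the group has $O(N\log^3N)$ successful calls, at $O(\log N)$ queries each. Over all groups, the number of queries is
$$O\Bigl(\frac ng\bigl(g^2+N\log^4N\bigr)\Bigr)=O(n\sqrt N\log^2N).$$

The search lists the undiscovered out-neighbors of a vertex as follows.

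- For $s$, test every $v\in V\setminus S$ with one query.
- For $v\in V\setminus S$, test the edge $(v,t)$. Then call `FindExchange` in $\mathcal M_2$ on the undiscovered part of $S$, until the call fails or this part is empty.
- For $u\in S$, go through the groups. In each group, as long as $u$ is assigned to a machine, discover that machine and delete it. Once $u$ is unassigned, the group contains no undiscovered out-neighbor of $u$.

The first two cases cost $O(n+r\log r)$ queries in total. The third needs no queries beyond those of Algorithm 2. Since $N\le r+2$, the bound follows. ∎

For short paths we use the amortized search of [6, 14], stopped at a given depth as in [4]. We include its proof.

**Lemma 14** (follows from [4, 6, 14]). *Let $r\ge2$. Given a common independent set $S_0$ and an integer $h\ge1$, a deterministic algorithm finds a common independent set $S$ with $r-|S|\le r/h$ using $O\bigl(nh+(r-|S_0|+1)\,n\log r\bigr)$ independence queries.*

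*Proof.* Starting from $S_0$, we augment along shortest paths as long as they have length at most $2h$. By Lemma 5, the final set has $r-|S|\le r/h$.

For every $v\in V$ we keep a number $\ell(v)\le\min\{d(s,v),d(s,t)\}$, initially $0$. Augmentations preserve this inequality by Lemma 6.

Each search builds the sets $D_j$ of elements of $V$ at distance $j$ from $s$, starting with $D_0=\emptyset$. For $i=0,\dots,h-1$, it does the following, stopping when it reaches $t$ or a new layer is empty.

1. For each undiscovered $v\in V\setminus S$ with $\ell(v)\le2i+1$, test whether $(S\setminus D_{2i})+v\in\mathcal I_1$. If so, put $v$ in $D_{2i+1}$. Otherwise, set $\ell(v)=2i+2$.
2. Test the edges from $D_{2i+1}$ to $t$, and compute $D_{2i+2}$ by `FindExchange` as in Lemma 13.

The elements skipped in Step 1 have distance more than $2i+1$, so the layers are correct by Lemma 7. When a test fails, both $d(s,v)$ and $d(s,t)$ are at least $2i+2$, so the new value of $\ell(v)$ is valid.

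Each failed test increases some $\ell(v)$, and $\ell(v)\le2h$. Hence all searches together have $O(nh)$ failed tests. The other queries number $O(n+r\log r)$ per search, and there are at most $r-|S_0|+1$ searches. ∎

*Proof of Theorem 3.* With $O(n)$ queries, compute a maximal common independent set. Its size $\bar r$ satisfies $r/2\le\bar r\le r$. If $\bar r\le1$, then $r\le2$, and Theorem 1 with $\varepsilon=1/3$ gives an optimal solution. Otherwise, we proceed in three stages.

1. Apply Theorem 1 with $\varepsilon=\bar r^{-1/3}$. This takes $O(nr^{2/3})$ queries and gives $S_0$ with $r-|S_0|=O(r^{2/3})$.
2. Apply Lemma 14 with $h=\lceil\bar r^{3/4}\log\bar r\rceil$. This takes $O(nr^{3/4}\log r)$ queries and gives $S$ with $r-|S|=O(r^{1/4}/\log r)$.
3. Augment along shortest paths found by Lemma 13 until none is left. This takes $O\bigl((1+r^{1/4}/\log r)\cdot n\sqrt r\log^2r\bigr)=O(nr^{3/4}\log r)$ queries.

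By Lemma 5, the final set has size $r$. ∎

## 7 Concluding Remarks

For every fixed $\varepsilon\in(0,1)$, the deterministic independence-query complexity of $(1-\varepsilon)$-approximate matroid intersection is $\Theta(n)$, with or without weights. For the exact unweighted problem, the best known exponent no longer requires randomization.

Stopping the exact algorithm after its second stage, with $h=\lceil1/\varepsilon\rceil$, gives a bound for intermediate values of $\varepsilon$. Altogether, for $r\ge2$, an unweighted $(1-\varepsilon)$-approximation can be found deterministically with
$$O\Bigl(n\cdot\min\bigl\{\varepsilon^{-2},\ \varepsilon^{-1}+r^{2/3}\log r,\ r^{3/4}\log r\bigr\}\Bigr)$$
independence oracle queries.

Theorem 1 keeps the factor $\varepsilon^{-2}$ of [13, 18]. When $1/\varepsilon$ is much larger than $\log n$ and $n/r$ is large enough, the randomized bound $\tilde O(n/\varepsilon+r/\varepsilon^5)$ of [5] can still be smaller. It remains open whether $\tilde O(n/\varepsilon)$ independence queries suffice for all $r$, and whether the exact problem can be solved with $\tilde O(n\sqrt r)$ of them. Both bounds are known for the rank oracle [6].
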